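\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}
\title[Short proofs of flexibility and rigidity under PIC]{Short proofs of flexibility and rigidity under positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

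\begin{abstract}
We give short proofs of two theorems of Chow and Wang. The first provides
$4$-PIC metrics on $S^n$, $n\ge4$, with arbitrarily large Urysohn $1$-width
and arbitrarily large stable minimal disks. We show that it suffices to
multiply the round metric by a power of a quadratic polynomial; the disk is
a hemisphere, and it minimizes area. The second is a sharp eigenvalue
estimate for two-forms, with rigidity in rank at least four. We derive the
rigidity from one lemma of linear algebra, which treats all these ranks at
once and needs no curvature hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with $n\ge4$. The isotropic curvature
of an orthonormal four-frame is the number
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234},
\]
with signs chosen so that it equals $4$ on the unit sphere. The metric is
called PIC if this number is always positive, and $\sigma$-PIC if it is
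always at least $\sigma>0$.

The condition goes back to Micallef--Moore \cite{MM}, who studied it with
minimal two-spheres. Micallef--Wang \cite{MW} and Seaman \cite{Seaman}
brought in the Bochner formula on two-forms. Ricci flow has led to
classification theorems, beginning with Hamilton \cite{Hamilton} in
dimension four; for higher dimensions, see Brendle \cite{Brendle} and
Brendle--Tsiamis \cite{BT}.

It was also expected that $\sigma$-PIC manifolds look one-dimensional at
scales much larger than $\sigma^{-1/2}$. The Urysohn width $\UW_1(X)$
measures this: it is the infimum of the numbers $w$ for which $X$ has a
continuous map to a graph with all fibers of diameter at most $w$. The
following bounds were proposed; see \cite[\S3(b)]{Gromov} and
\cite[Conjectures~1.2 and~1.3]{CW}.

\begin{conjecture}[Gromov; Schoen]\label{conj}
The width $\UW_1$ of the universal cover of a closed $\sigma$-PIC
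$n$-manifold, and the intrinsic inradius of a compact stable minimal disk
in a complete $\sigma$-PIC $n$-manifold, are at most $C(n)\sigma^{-1/2}$.
\end{conjecture}

Chow and Wang \cite{CW} recently disproved both bounds, and in the same
paper established a sharp spectral inequality. Our purpose is to give
simpler proofs of their two theorems.

\begin{theorem}[{\cite[Theorem~1.4]{CW}}]\label{thm:flex}
Given $n\ge4$ and $L>0$, the sphere $S^n$ carries a smooth $4$-PIC metric
$g$, with a compact embedded stable minimal disk $D$, for which
\[
\UW_1(S^n,g)\ge L
\qquad\text{and}\qquad
\sup_{z\in D}d_D(z,\partial D)\ge L .
\]
Here $d_D$ denotes the intrinsic distance of $D$.
\end{theorem}

Our examples are given by a single formula. On the unit sphere
$(S^n,g_0)$, with points written as
$(x,y)\in\mathbb R^2\times\mathbb R^{n-1}$, put
\begin{equation}\label{eq:metric}
g=\frac{t(1-t)}{2}\,\bigl(1-\kappa|x|^2\bigr)^{-t}g_0,
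\qquad 0<t<1,\quad 0<\kappa<1 .
\end{equation}
All of these metrics are $4$-PIC, and Theorem~\ref{thm:flex} follows by
taking first $t$ and then $\kappa$ close to $1$.

The conformal class is that of \cite{CW}, where the metrics are built by
rescaling $\mathbb H^2\times S^{n-2}$ and closing up along a circle. The
retraction onto a two-disk used below also appears there, in the width
estimate. Working over the round sphere with a pure power makes smoothness
automatic and reduces the curvature bound to an inequality linear in
$|x|^2$. We use the retraction to show that the disk has least area, which
replaces the second variation computation, and we obtain both lower bounds
from one distance estimate.

For the second theorem, let $\lambda_1^{(2)}$ be the least eigenvalue of
$\Delta_H=dd^*+d^*d$ on two-forms.

\begin{theorem}[{\cite[Theorem~1.5]{CW}}]\label{thm:spec}
Suppose that $(M^n,g)$ is closed, connected and $\sigma$-PIC, with $n\ge4$
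even. Then $\lambda_1^{(2)}(M,g)\ge\frac{n-1}{2}\sigma$. In the case of
equality, there is a closed two-form $\omega\not\equiv0$ on the universal
cover with
\begin{equation}\label{eq:equality}
\Delta_H\omega=\frac{n-1}{2}\sigma\,\omega,
\qquad
\nabla_X\omega=-\frac1{n-1}X^\flat\wedge d^*\omega .
\end{equation}
If such a form has rank at least four somewhere, then $(M,g)$ is a round
sphere or a round real projective space, of sectional curvature $\sigma/4$.
\end{theorem}

For the inequality we follow \cite{CW}, who use the method of Gallot--Meyer
\cite{GM}. Our contribution is to the rigidity assertion, where the main
task is to show that $d^*\omega$ is dual to a Killing field. In \cite{CW}
this is done by curvature identities in full rank, by a conformal splitting
and the PIC inequality in intermediate rank, and by unique continuation.
We replace these steps by Lemma~\ref{lem:algebra} and the observation that
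a certain norm is constant. The conclusion then comes from Gallot's
theorem on cones \cite{Gallot}, which takes the place of the result on
special Killing forms quoted in \cite{CW}.

The Killing property has been studied before in relativity, where solutions
of the second equation in \eqref{eq:equality} are called closed conformal
Killing--Yano tensors. Krtou\v{s}--Frolov--Kubiz\v{n}\'ak \cite{KFK} proved
it for nondegenerate tensors, and Houri--Oota--Yasui \cite{HOY} treated the
local classification with degenerate eigenvalues. Chow--Koh--Wu \cite{CKW}
obtain it, under a different curvature condition, from a second Bochner
formula. For two-forms their argument needs a Ricci lower bound, which
$\sigma$-PIC does not supply. The passage to a parallel form on the cone is
due to Semmelmann \cite{Semmelmann}, and the kernel of that form is also
used in \cite{CKW}.

Section~\ref{sec:spectral} contains the eigenvalue estimate and produces
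the form $\omega$. Section~\ref{sec:examples}, which can be read on its own,
proves Theorem~\ref{thm:flex}. Section~\ref{sec:rigidity} completes the
proof of Theorem~\ref{thm:spec}. No result of \cite{CW} is assumed.

\section{The eigenvalue estimate}\label{sec:spectral}

Let $n=2m\ge4$. Theorem~\ref{thm:spec} is invariant under scaling, so we
take $\sigma=4$. We identify vectors with one-forms and write $\R$ for the
curvature operator, a symmetric endomorphism of $\Lambda^2$ which is the
identity on the unit sphere.

\subsection{The curvature term}

The Bochner formula on two-forms reads $\Delta_H=\nabla^*\nabla+\Q$, where
\[
\ip{\Q\omega}{\omega}
=\sum_{i,j}\Ric_{ij}\ip{\iota_{e_i}\omega}{\iota_{e_j}\omega}
-2\ip{\R\omega}{\omega}.
\]
The next bound is the quantitative form, found in \cite{CZ,CW}, of the
positivity proved in \cite{MW,Seaman}.

\begin{lemma}\label{lem:Q}
If $g$ is $4$-PIC, then $\ip{\Q\omega}{\omega}\ge2(n-2)|\omega|^2$.
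\end{lemma}

\begin{proof}
Write $\omega=\sum_{a=1}^m\mu_a\,e_{2a-1}\wedge e_{2a}$ in an orthonormal
basis. For $a<b$, let $K_{ab}$ be the sum of the four sectional curvatures
$R_{ijij}$ with $i\in\{2a-1,2a\}$ and $j\in\{2b-1,2b\}$, and let
$B_{ab}=R_{2a-1,2a,2b-1,2b}$. The frames
$(e_{2a-1},e_{2a},e_{2b-1},\pm e_{2b})$ show that $K_{ab}-2|B_{ab}|\ge4$.
Therefore
\[
\ip{\Q\omega}{\omega}
=\sum_{a<b}\bigl((\mu_a^2+\mu_b^2)K_{ab}-4\mu_a\mu_bB_{ab}\bigr)
\ge4\sum_{a<b}(\mu_a^2+\mu_b^2)=4(m-1)|\omega|^2. \qedhere
\]
\end{proof}

\subsection{The inequality and a closed eigenform}

\begin{proposition}\label{prop:estimate}
If $M$ is closed, connected and $4$-PIC, then $\lambda_1^{(2)}\ge2(n-1)$.
If equality holds, then \eqref{eq:equality} has a nonzero closed solution on
the universal cover.
\end{proposition}

\begin{proof}
Consider the maps $\beta\mapsto(X\mapsto\iota_X\beta)$ on three-forms and
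$\alpha\mapsto(X\mapsto X\wedge\alpha)$ on one-forms. They have orthogonal
images and multiply squared norms by $3$ and $n-1$. Their adjoints send
$\nabla\omega$ to $d\omega$ and $-d^*\omega$. Orthogonal projection thus gives
\[
|\nabla\omega|^2=|P\omega|^2+\tfrac13|d\omega|^2+\tfrac1{n-1}|d^*\omega|^2,
\qquad
P_X\omega:=\nabla_X\omega-\tfrac13\iota_Xd\omega+\tfrac1{n-1}X\wedge d^*\omega .
\]
If $\Delta_H\omega=\lambda\omega$, then
$\|d\omega\|^2+\|d^*\omega\|^2=\lambda\|\omega\|^2$ in $L^2$. Integrating
the Bochner formula and using Lemma~\ref{lem:Q}, we get
\begin{equation}\label{eq:integral}
\frac{n-2}{n-1}\bigl(\lambda-2(n-1)\bigr)\|\omega\|^2
\ge\|P\omega\|^2+\frac{n-4}{3(n-1)}\|d\omega\|^2 .
\end{equation}
This proves the inequality.

Now let $\beta\ne0$ be an eigenform with eigenvalue $2(n-1)$. After passing
to a double cover, we may assume $M$ oriented. If $n>4$, put $\omega=\beta$,
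which is closed by \eqref{eq:integral}. If $n=4$, put $\omega=dd^*\beta$
when $d^*\beta\ne0$, and $\omega=*\beta$ otherwise. In each case $\omega$ is
a nonzero closed eigenform with eigenvalue $2(n-1)$, so $P\omega=0$ by
\eqref{eq:integral}. Its lift to the universal cover satisfies
\eqref{eq:equality}.
\end{proof}

\section{Conformally round counterexamples}\label{sec:examples}

In this section $n\ge4$ is arbitrary and $g$ is the metric
\eqref{eq:metric}. We abbreviate
\[
c=\tfrac12t(1-t),\qquad q=\kappa|x|^2,\qquad f=1-q\in(0,1],
\]
so that $g=cf^{-t}g_0$. To see why this should work, let $\kappa=1$. Then
$f^{-1}g_0$ is the product $\mathbb H^2\times S^{n-2}$, in which the circle
$\{y=0\}$ is at infinite distance and the least isotropic curvature is
zero. Lowering the exponent to $t=1-\varepsilon$ gains curvature of order
$\varepsilon$ and leaves the circle at distance of order $\varepsilon^{-1}$.
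After the curvature is normalized, the distance is still of order
$\varepsilon^{-1/2}$.

\subsection{The curvature bound}

\begin{lemma}\label{lem:pic}
For all $t,\kappa\in(0,1)$, the metric $g$ is $4$-PIC.
\end{lemma}

\begin{proof}
Write $g=e^{2\varphi}g_0$, and take all derivatives and norms with respect
to $g_0$. Let $e_1,\dots,e_4$ be $g_0$-orthonormal. By the formula for a
conformal change \cite[Theorem~1.159]{Besse}, in the $g$-orthonormal frame
$e^{-\varphi}e_i$ we have $R_{1234}=0$ and
$R_{ijij}=e^{-2\varphi}(A_{ii}+A_{jj})$ for $i\ne j$, where
\[
A=\tfrac12g_0-\nabla^2\varphi+d\varphi\otimes d\varphi-\tfrac12|d\varphi|^2g_0 .
\]
The isotropic curvature of this frame is therefore $2c^{-1}f^{t}\tau$, with
$\tau=\sum_{i=1}^4A_{ii}$. Since $d\varphi=t\,dq/(2f)$,
\[
A=\frac12g_0-\frac{t}{2f}\nabla^2q-\frac{2t-t^2}{4f^2}\,dq\otimes dq
-\frac{t^2}{8f^2}|dq|^2g_0 .
\]
Using $\sum_{i=1}^4dq(e_i)^2\le|dq|^2$, we find
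\begin{equation}\label{eq:tau}
\tau\ge2-\frac t{2f}\sum_{i=1}^4\nabla^2q(e_i,e_i)-\frac{2t+t^2}{4f^2}|dq|^2 .
\end{equation}
The coordinate functions on the sphere satisfy $\nabla^2x_j=-x_jg_0$ and
$\ip{dx_j}{dx_k}=\delta_{jk}-x_jx_k$. Hence
$\nabla^2q=2\kappa(dx_1^2+dx_2^2)-2qg_0$, and
\[
\sum_{i=1}^4\nabla^2q(e_i,e_i)\le2\kappa(2-|x|^2)-8q\le4-10q,
\qquad
|dq|^2=4q(\kappa-q)\le4qf .
\]
Substituting in \eqref{eq:tau} and recalling that $f+q=1$, we obtain
\[
f\tau\ge2f-t(2-5q)-(2t+t^2)q=(1-t)(2f+tq)\ge t(1-t)=2c .
\]
So the isotropic curvature is at least $4f^{t-1}\ge4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flex}}

Set
\[
u(s)=\sqrt c\,(1-\kappa\cos^2s)^{-t/2},
\qquad
\ell=\int_0^{\pi/2}u(s)\,ds .
\]
By monotone convergence,
\[
\lim_{\kappa\to1}\ell=\sqrt c\int_0^{\pi/2}(\sin s)^{-t}\,ds
\ge\sqrt c\int_0^1s^{-t}\,ds=\sqrt{\frac t{2(1-t)}} .
\]
Fix $t$ so that the right side exceeds $L$, and then $\kappa$ so that
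$\ell\ge L$. The metric $g$ is smooth, and it is $4$-PIC by
Lemma~\ref{lem:pic}.

Let $C$ be the great circle $\{y=0\}$. We claim that
\begin{equation}\label{eq:distance}
d_g(p,z)\ge L\qquad\text{whenever }p\in C,\ z\in S^n\text{ and }\ip pz\le0 .
\end{equation}
Indeed, let $\rho$ be the round distance from $p$. On $\{\rho\le\pi/2\}$ we
have $|x|\ge\cos\rho\ge0$, and so $g\ge u(\rho)^2g_0$. Along a path from $p$
to $z$, the function $\rho$ runs from $0$ to at least $\pi/2$. The path
therefore has $g$-length at least $\ell$.

\medskip\noindent\emph{The disk.}
Let $D$ be the closed two-dimensional hemisphere
\[
D=\{(x,y)\in S^n:\ y_1\ge0,\ y_2=\dots=y_{n-1}=0\},
\qquad\partial D=C .
\]
Its pole $o$ is orthogonal to every point of $C$, so \eqref{eq:distance}
gives $d_D(o,\partial D)\ge L$. The retraction
\[
\Pi:S^n\to D,\qquad\Pi(x,y)=(x,|y|,0,\dots,0),
\]
does not increase round lengths and preserves the conformal factor. It is
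thus $1$-Lipschitz for $g$. If $F:D\to S^n$ is a smooth map which is the
identity on $\partial D$, then $\Pi\circ F:D\to D$ is also the identity on
$\partial D$, and hence is onto. Consequently
\[
\Area_g(F)\ge\Area_g(\Pi\circ F)\ge\Area_g(D).
\]
So $D$ has least area among disks with its boundary. In particular, it is
minimal and stable.

\medskip\noindent\emph{The width.}
We use a standard argument about trees. Let $\Phi$ be a continuous map from
$S^n$ to a graph. Since $S^n$ is simply connected, $\Phi$ lifts to a map
into a tree. Cut $C$ into four consecutive closed quarter circles, and let
$T_1,\dots,T_4$ be their images in the tree. These sets are compact and
connected. If $T_1$ and $T_3$ are disjoint, then $T_2$ and $T_4$, each of
which meets both, contain the shortest segment from $T_1$ to $T_3$. In
either case, some fiber of $\Phi$ contains points $p,z$ of two opposite
quarter circles. Such points satisfy $\ip pz\le0$, so this fiber has
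diameter at least $L$ by \eqref{eq:distance}. Hence $\UW_1(S^n,g)\ge L$.
\qed

\section{Rigidity in rank at least four}\label{sec:rigidity}

We again take $\sigma=4$. Let $(N^n,g)$ be a connected Riemannian manifold
of even dimension $n\ge4$, and let $\omega$ be a closed solution of
\eqref{eq:equality} on $N$. No curvature bound is assumed. The one-form
$\alpha=\frac1{2(n-1)}d^*\omega$ satisfies $d\alpha=\omega$. Writing
$JX=\iota_X\omega$, we therefore have
\begin{equation}\label{eq:system}
\nabla_X\omega=-2X\wedge\alpha,
\qquad
\nabla_X\alpha=\tfrac12JX+SX,
\end{equation}
where $J$ is skew and $S$ is the symmetric part of $\nabla\alpha$. Our aim
is to show that $S=0$.

\subsection{A pointwise identity}

An endomorphism $E$ of a Euclidean space $V$ acts on $\Lambda^2V$ by
\[
\hat E(X\wedge Y)=EX\wedge Y+X\wedge EY .
\]
If $E$ is symmetric or skew, so is $\hat E$.

\begin{lemma}\label{lem:algebra}
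Let $V$ have even dimension. Let $J$ be a skew endomorphism of $V$ of rank
at least four, and let $S$ be a symmetric one. If $\hat S=\hat JW$ for some
symmetric endomorphism $W$ of $\Lambda^2V$, then $S=0$.
\end{lemma}

\begin{proof}
Taking adjoints gives $\hat S=-W\hat J$. It follows that
\[
\ker\hat J\subset\ker\hat S,
\qquad
\hat J\hat S+\hat S\hat J=0 .
\]
Split $V$ into mutually orthogonal $J$-invariant planes $V_a$. If $e,e'$ is
an orthonormal basis of $V_a$, then $\hat J(e\wedge e')=0$, and so
$Se\wedge e'+e\wedge Se'=0$. This says that $S$ preserves $V_a$ and is
trace-free on it. On a plane, a trace-free symmetric map anticommutes with
every skew map. Thus $JS+SJ=0$ on $V$, and
\[
0=\tfrac12(\hat J\hat S+\hat S\hat J)(X\wedge Y)=JX\wedge SY+SX\wedge JY .
\]
Let $X\in V_a$. Since $\rank J\ge4$, we can choose $b\ne a$ and $Y\in V_b$
with $JY\ne0$. Contracting the last identity with $X$ leaves
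$\ip{SX}{X}JY=0$. Hence $\ip{SX}X=0$ for all $X\in V_a$, and $S$ vanishes
on each $V_a$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
The tensor $S$ in \eqref{eq:system} vanishes at every point where
$\omega\wedge\omega\ne0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:system} gives
\[
(\nabla^2_{X,Y}-\nabla^2_{Y,X})\omega
=2(\nabla_X\alpha\wedge Y+X\wedge\nabla_Y\alpha)
=(\hat J+2\hat S)(X\wedge Y).
\]
By the Ricci identity, the left side is $-\hat E\omega$, where
$EZ=\iota_Z\R(X\wedge Y)$. When two-forms are viewed as skew endomorphisms,
$-\hat E\omega$ is the commutator $[J,E]$, which is $\hat J\R(X\wedge Y)$.
Therefore
\[
2\hat S=\hat J(\R-\id).
\]
Since $\omega\wedge\omega\ne0$ means $\rank J\ge4$,
Lemma~\ref{lem:algebra} applies.
\end{proof}

\subsection{From the cone to roundness}

The cone over $N$ is $\bar N=(0,\infty)\times N$ with the metric
$dr^2+r^2g$. We use the following classical fact.

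\begin{theorem}[{Gallot \cite[Proposition~3.1]{Gallot}}]\label{thm:gallot}
Let $N$ be a complete connected Riemannian manifold of dimension at least
two. If $T\bar N$ has a parallel subbundle other than $0$ and $T\bar N$,
then $\bar N$ is flat; equivalently, $N$ has constant sectional curvature
one.
\end{theorem}

\begin{proof}[End of the proof of Theorem~\ref{thm:spec}]
By Proposition~\ref{prop:estimate}, only the last assertion remains. Let
$N$ be the universal cover of $M$, and suppose that
$\omega\wedge\omega\not\equiv0$. On $\bar N$ define
\[
\Omega=r\,dr\wedge\alpha+\tfrac12r^2\omega,
\qquad\text{so that}\qquad
\Omega\wedge\Omega=r^3dr\wedge\alpha\wedge\omega+\tfrac14r^4\omega\wedge\omega .
\]
For a vector $X$ tangent to $N$ and a $k$-form $\beta$ pulled back from $N$,
the cone connection is given by
\[
\bar\nabla_{\partial_r}dr=0,\qquad
\bar\nabla_Xdr=rX^\flat,\qquad
\bar\nabla_{\partial_r}\beta=-\tfrac kr\beta,\qquad
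\bar\nabla_X\beta=\nabla_X\beta-\tfrac1r\,dr\wedge\iota_X\beta,
\]
where $\flat$ refers to $g$. Together with \eqref{eq:system}, these yield
\[
\bar\nabla_{\partial_r}\Omega=0,
\qquad
\bar\nabla_X\Omega=r\,dr\wedge(SX)^\flat .
\]

On the open set $\{S\ne0\}$, Lemma~\ref{lem:pointwise} gives
$\omega\wedge\omega=0$. Differentiating, we get
$X\wedge\alpha\wedge\omega=0$ there for all $X$, and so
$\alpha\wedge\omega=0$ because $n>3$. Thus at each point of $\bar N$, either
$\bar\nabla\Omega=0$ or $\Omega\wedge\Omega=0$. In both cases the
differential of $|\Omega\wedge\Omega|^2$ vanishes. This function is
therefore constant, and it is positive by hypothesis. The second
alternative never occurs, so $\Omega$ is parallel.

The kernel of $\Omega$ is now a parallel subbundle of $T\bar N$. It is
proper because $\Omega\ne0$, and nonzero because $\dim\bar N=n+1$ is odd.
By Theorem~\ref{thm:gallot}, $N$ is the unit sphere. Hence $M=S^n/\Gamma$
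for a group $\Gamma\subset O(n+1)$ acting freely. As $n+1$ is odd, every
element of $SO(n+1)$ fixes a point of $S^n$, so $\Gamma$ has order at most
two. The only orthogonal involution without a fixed unit vector is $-\id$.
Thus $M$ is the round $S^n$ or $\mathbb{RP}^n$ of curvature $1=\sigma/4$.
\end{proof}

\end{document}
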